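\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ret}{\mathcal{R}}
\newcommand{\inter}{\operatorname{int}}

\title[Lagrangian Recurrence For Flows]{Lagrangian Poincar\'e Recurrence For Hamiltonian Flows In Dimension Four}
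\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the continuous time form of the Lagrangian recurrence conjecture of Ginzburg and Viterbo in dimension four, under a Morse condition. Let $H$ be a proper Hamiltonian on $\R^4$, or any Hamiltonian on a closed symplectic $4$-manifold with $b^+=1$ and $b_1=0$. Let $L$ be a Lagrangian on which $H$ has a non-degenerate local extremum. Then the set of times at which the flow of $H$ brings $L$ back to meet itself has bounded gaps. The proof rests on
\begin{itemize}
\item a dichotomy between area and genus for holomorphic curves in a thin product $\Sigma\times D^2$.
\item a bound on the number of disjoint such products that does not involve their volume.
\item a construction of such a product from a single Hamiltonian chord.
\end{itemize}
We do not settle the case in which every local extremum of $H|_L$ is degenerate, and we do not obtain returns at integer times.
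\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poincar\'e's recurrence theorem says that a Hamiltonian system on a phase space of finite volume brings every set of positive volume back to meet itself. Lagrangian submanifolds have no volume, yet they often intersect as if they did. Around 2010, Ginzburg and Viterbo independently conjectured that closed Lagrangians must recur as well (see \cite{gg2018,gg2019}).

In this paper we study this problem for autonomous flows with two degrees of freedom. We show that one non-degenerate local extremum of the energy on a Lagrangian forces recurrence.

\subsection{Lagrangian Recurrence}
We first review what is known. The conjecture of Ginzburg and Viterbo asserts that a compactly supported Hamiltonian diffeomorphism $\psi$ and a closed Lagrangian $L$ satisfy
\[
\psi^k(L)\cap L\neq\emptyset\qquad\text{for infinitely many }k>0.
\]
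On a surface this follows from the conservation of area. In higher dimensions, Ginzburg--G\"urel \cite{gg2018} proved it for pseudo-rotations of $\C P^n$. Polterovich--Shelukhin \cite{ps2023}, building on Mak--Smith \cite{ms2021}, proved it for all maps and for certain displaceable tori in a non-monotone $S^2\times S^2$.

The conjecture is false in general. Bro\'ci\'c--Shelukhin \cite{bs2024} found counterexamples in every symplectic manifold of dimension at least six, and Schmitz \cite{s2024} found counterexamples in most closed toric $4$-manifolds. These examples concern the iterates of a map. They leave open the question for flows, which is the setting of Poincar\'e's own theorem.

\begin{question}\label{qu:main}
Let $\phi^t$ be the flow of an autonomous Hamiltonian on $\R^4$ with compact energy levels, or on a closed symplectic $4$-manifold. Must a closed Lagrangian $L$ meet $\phi^t(L)$ for arbitrarily large real $t$?
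\end{question}

Recurrence of points does not answer this question, since the whole set swept out by $L$ has volume zero.

\subsection{Recurrence For Flows And Main Results}
We now state our results. They all take place in the following setting.

\begin{setup}\label{set:main}
We fix the following data.
\begin{itemize}
\item[(a)] $(X,\omega)$ is a closed, connected symplectic $4$-manifold with $b^+=1$ and $b_1=0$.
\item[(b)] $M\subset X$ is an open subset, possibly all of $X$.
\item[(c)] $H:M\to\R$ is a smooth function whose Hamiltonian flow $\phi^t$ is complete.
\item[(d)] $L\subset M$ is a Lagrangian submanifold, not necessarily closed.
\end{itemize}
\end{setup}

Condition (a) holds for $\C P^2$, for $S^2\times S^2$ and for their blowups, with any symplectic form. In particular it holds for the $4$-manifolds in \cite{s2024}. The setup also covers proper Hamiltonians and compactly supported Hamiltonians on $\R^4$. In that case every point lies in a bounded invariant open set $M$, which embeds in $\C P^2$ with a large multiple of the standard form.

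\subsubsection{Recurrence}
The set of \emph{return times} of a subset $U\subset M$ is
\[
\Ret(U):=\{t\in\R\;:\;\phi^t(U)\cap U\neq\emptyset\}.
\]
A subset of $\R$ has \emph{bounded gaps} if it meets every interval of some fixed length.

\begin{introthm}[Recurrence]\label{thm:recurrence}
Let $x\in L$ be a non-degenerate local maximum or minimum of $H|_L$. Then $\Ret(U)$ has bounded gaps for every neighborhood $U$ of $x$ in $L$.

In particular, if $L$ is closed and $H|_L$ is a Morse function, then $\Ret(L)$ has bounded gaps.
\end{introthm}

For each closed Lagrangian in Setup \ref{set:main}, this answers Question \ref{qu:main} for an explicit open and dense set of Hamiltonians. The hypothesis involves only the $2$-jet of $H|_L$ at one point. We make no assumption on the topology or the periods of $L$, and none on the long time dynamics. The energy levels need not be of contact type.

The proof also bounds the waiting time. Fix a Riemannian metric on $L$ and let $U_r\subset L$ be the ball of radius $r$ about $x$.

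\begin{introthm}[Return Time]\label{thm:return_time}
In the situation of Theorem \ref{thm:recurrence}, there are constants $C,r_0>0$ such that
\[
\Ret(U_r)\cap[\,h,\;Cr^{-6}h\,]\neq\emptyset\qquad\text{for all }0<r\le r_0\text{ and }h\ge Cr.
\]
\end{introthm}

The hypothesis is automatic for a cotangent fiber and a Hamiltonian with positive definite fiberwise Hessian. This gives exact recurrence in configuration space.

\begin{introcor}[Charged Particles]\label{cor:magnetic}
Let $B,V:\C\to\R$ be smooth functions with $V(q)\to+\infty$ as $|q|\to\infty$. Fix $q_0\in\C$ and $\epsilon>0$. Then the set of times $T$ for which the problem
\[
\ddot q=iB(q)\dot q-\nabla V(q),\qquad q(0)=q(T)=q_0,\qquad|\dot q(0)|<\epsilon
\]
has a solution has bounded gaps.
\end{introcor}

\subsubsection{Chords}
The role of the extremum is to supply a short chord, and a suitable chord of any length works equally well. Let $\Lambda\subset L$ be a circle that is a component of a level set of $H|_L$ and contains no critical point of $H|_L$. A \emph{chord} of $\Lambda$ of \emph{length} $\tau>0$ is a pair $(y,\tau)$ with $y\in\Lambda$ and $y':=\phi^\tau(y)\in\Lambda$. It is \emph{non-degenerate} if
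\[
d\phi^\tau(T_y\Lambda)\oplus T_{y'}\Lambda\oplus\R X_H(y')=\ker dH(y').
\]

\begin{introthm}[Chord Forcing]\label{thm:chords}
Suppose that $\Lambda$ has a non-degenerate chord of length $\tau$, and no other chord of length $\tau$, $2\tau$ or $3\tau$. Then $\Ret(U)$ has bounded gaps for every neighborhood $U$ of $\Lambda$ in $L$.
\end{introthm}

For instance, suppose that $\Lambda$ has a unique longest chord, and that this chord is non-degenerate. Then $L$ has arbitrarily long chords at energies arbitrarily close to $H(\Lambda)$.

\subsubsection{Packing}
Theorem \ref{thm:recurrence} comes from a packing obstruction for sets of volume zero.

\begin{introthm}[Packing Of Traces]\label{thm:traces}
In the situation of Theorem \ref{thm:recurrence}, assume that $dH(x)\neq0$. Fix $\epsilon>0$ and a neighborhood $U$ of $x$ in $L$, and consider the trace
\[
P:=\bigcup_{0\le t\le\epsilon}\phi^t(U).
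\]
There is an $n<\infty$ such that at most $n$ images of $P$ under symplectomorphisms of $M$ can be pairwise disjoint.
\end{introthm}

Let us outline the proof. The level curves of $H|_L$ near $x$ are small circles. Seen along the flow, each of them is a figure eight, so it has exactly one short chord. Flow such a circle by $0$, $1$, $2$ and $3$ times the length of this chord. The result is a chain of four circles, which is the spine of a surface $\Sigma$ of genus two. Varying the energy and the starting time moves this chain in a family parametrized by a disk $D$. Hence every neighborhood of $P$ contains a symplectic product $\Sigma\times D$. The area of $\Sigma$ shrinks with the neighborhood, but the area of $D$ does not.

Now suppose that there are $k$ disjoint such products. Choose a point in each, and a holomorphic curve through these points with area of order $\sqrt k$ and genus about $k$. For a suitable almost complex structure, each product takes from the curve either a fixed amount of area or two handles. This is impossible when $k$ is large.

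\begin{example}[Wandering Lagrangians]
Theorem \ref{thm:recurrence} needs some hypothesis when $L$ is not closed. Take $H=\pi|z_1|^2+\sqrt2\,\pi|z_2|^2$ on $\C^2$ and let $L$ be the open positive real quadrant. Then $\Ret(L)=\{0\}$.
\end{example}

\begin{remark}[Previous Work]
We pass from packing to recurrence through a maximal disjoint family, as in \cite[\S4]{ps2023}. Lagrangian tori themselves can have infinite packings in dimension four \cite{bk2025,s2024}, which is why we work with traces. Hind--Kerman \cite{hk2026} prove intersection theorems for a different kind of hypersurface, namely a one-parameter family of product tori in a polydisk.

For Legendrian knots in closed contact $3$-manifolds, Hutchings--Taubes \cite{ht} proved that a Reeb chord exists. Colin--Hryniewicz--Rechtman \cite{chr2025} obtained infinitely many for generic contact forms. Asselle \cite{a2016} obtained conormal chords of Tonelli systems for almost every energy in certain ranges, by variational methods.

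Using curves of high degree through many points is an established idea. It appears in the embedding obstructions of Hind--Lisi \cite{hl2015}, in the elementary capacities of Hutchings \cite{h2022} and in Prasad's study of non-contact energy levels \cite{p2024}. Stretching along a hypersurface that is not of contact type is the method of Fish--Hofer \cite{fh2023}. Our hypersurfaces are products, so the classical length-area method suffices.
\end{remark}

\subsection{Open Problems}
Two natural questions are not settled here.

\subsubsection{Degenerate Extrema}
Question \ref{qu:main} remains open in general when all local extrema of $H|_L$ are degenerate. The chords of the level curves may then bifurcate at a dense set of energies, while our construction needs an interval of energies without bifurcation. We also say nothing about manifolds outside Setup \ref{set:main}.

\subsubsection{Integer Times}
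By Theorem \ref{thm:traces}, for every symplectomorphism $\psi$ of $M$ there are infinitely many $k$ such that $\psi^k(\phi^s(L))$ meets $\phi^{s'}(L)$ for some $s,s'\in[0,\epsilon]$. We cannot take $s=s'$. In particular, we do not decide the original conjecture in $\R^4$ or $\C P^2$.

\section{Holomorphic Curves In Slabs}\label{sec:slabs}
In this section, we prove the dichotomy between area and genus. Let $D(T)\subset(\C,\omega_0)$ be the closed round disk of area $T$ centered at $0$.

\begin{definition}[Slab]
A \emph{slab} of \emph{width} $T$ in $X$ is the image $S$ of a symplectic embedding
\[
(\Sigma\times D(T),\sigma\oplus\omega_0)\to(X,\omega).
\]
Here $\Sigma$ is a compact connected surface with non-empty boundary and genus at least two, and $\sigma$ is an area form on $\Sigma$. The area of $\Sigma$ may be arbitrarily small.
\end{definition}

By a \emph{$J$-curve} we mean a $J$-holomorphic map $u:C\to X$ that is non-constant on each component of a closed, possibly disconnected, Riemann surface $C$. Its \emph{genus} is the sum of the genera of the components of $C$.

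\begin{lemma}[Area Or Genus]\label{lem:dichotomy}
Let $S\simeq\Sigma\times D(T)$ be a slab, and fix $A>0$ and $0<T'<T$. There are a complex structure $j$ on $\Sigma$ compatible with $\sigma$ and a point $p\in\inter S$ with the following property.

Let $J$ be a compatible almost complex structure on $X$ that equals $j\oplus i$ on $S$. Let $u$ be a $J$-curve through $p$ of area at most $A$, and set $V:=u^{-1}(\inter S)$. Then one of the following holds.
\begin{itemize}
\item[(a)] The area of $u|_V$ is at least $T'$.
\item[(b)] $V$ contains a compact connected subsurface of genus at least two.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D=D(T)$ and let $R$ be its radius. Choose a collar $\partial\Sigma\times[0,1]$ in $\Sigma$, with $\partial\Sigma$ at level $1$. Let $y'$ be the coordinate on $[0,1]$, and let $x$ be an angular coordinate on each boundary circle, oriented so that $dx\wedge dy'>0$. There is a $\kappa>0$ such that $\sigma\ge\kappa\,dx\wedge dy'$ on the collar. Choose $\rho$ so large that
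\[
\eta:=2\sqrt{\frac{TA}{\kappa\rho}}\qquad\text{satisfies}\qquad2\pi R\eta\le T-T'.
\]
Set $y=\rho y'$. Let $j$ be a complex structure on $\Sigma$ for which $\zeta=x+iy$ is a local holomorphic coordinate on the collar. Let $p=(z_0,0)$, where $z_0$ lies outside the collar.

Let $u$ be as in the statement, and assume that (a) fails. The restriction of $u$ to $V$ is a proper holomorphic map
\[
(z,w):V\to\inter\Sigma\times\inter D\qquad\text{with}\qquad\int_Vz^*\sigma\le A\quad\text{and}\quad\int_Vw^*\omega_0<T'.
\]
Suppose that one of $z,w$ is constant on a component of $V$. Then the other is proper and non-constant there, and hence surjective. Since $T'<T$, it follows that $z$ is non-constant on every component. In particular, $z$ has only countably many critical points.

\vspace{3pt}
{\bf Step 1: A Short Level.} Away from the critical points of $z$, we regard $w$ locally as a function of $\zeta$ over the collar. For $0<c<\rho$, let $\ell(c)$ be the length of the restriction of $w$ to $\{y\circ z=c\}$. The Cauchy--Schwarz inequality gives
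\[
\int_0^\rho\ell(c)\,dc=\int\Big|\frac{dw}{d\zeta}\Big|\,dx\,dy\le\Big(\int_Vw^*\omega_0\Big)^{1/2}\Big(\frac\rho\kappa\int_Vz^*\sigma\Big)^{1/2}\le\frac{\rho\eta}{2}.
\]
So we may choose $c$ such that $\ell(c)\le\eta$ and $\{y=c\}$ contains no critical value of $z$. Set
\[
\Sigma':=\Sigma\setminus\{y>c\},\qquad V':=z^{-1}(\Sigma'),\qquad Q:=w(\partial V').
\]
Then $V'$ is a surface with boundary $z^{-1}(\partial\Sigma')$, and $w:V'\to\inter D$ is proper. Thus $Q$ is closed in $\inter D$. The set of radii $|Q|:=\{|b|:b\in Q\}$ has measure at most $\ell(c)\le\eta$.

\vspace{3pt}
{\bf Step 2: An Omitted Circle.} If $w$ is constant on a component of $V$, then that component surjects onto $\inter\Sigma$, so the constant lies in $Q$. Therefore $w|_{V'}$ is both open and proper over $\inter D\setminus Q$. Its image thus contains or misses each component of $\inter D\setminus Q$. In particular, it contains or misses each circle $\{|w|=r\}$ with $r\in(0,R)\setminus|Q|$. If it contained all of these circles, we would have
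\[
\int_Vw^*\omega_0\ge T-2\pi R\eta\ge T'.
\]
Hence $w(V')$ misses the circle $\{|w|=r\}$ for some $r\in(0,R)$.

\vspace{3pt}
{\bf Step 3: A Branched Cover.} The set $V'\cap\{|w|<r\}$ is now compact and open in $V'$. It is non-empty, because $u$ passes through $p$. Let $V_0$ be one of its components. Then
\[
z:(V_0,\partial V_0)\to(\Sigma',\partial\Sigma')
\]
is a branched cover. Capping off the boundary circles gives a map of positive degree between closed oriented surfaces. Such a map is injective on real cohomology, so the genus of $V_0$ is at least that of $\Sigma'$. This proves (b).
\end{proof}

\section{Packings By Slabs}\label{sec:packing}
In this section, we bound the number of disjoint slabs of a given width in $X$.

\subsection{Curves Through Many Points}
Let $K_X$ be the Poincar\'e dual of the canonical class. For $e\in H_2(X;\Z)$ we set
\[
k(e):=\tfrac12(e^2-K_X\cdot e)\qquad\text{and}\qquad g(e):=1+\tfrac12(e^2+K_X\cdot e).
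\]
We call $e$ \emph{large} if
\[
e^2>0,\qquad\omega(e)>0,\qquad(e-K_X)^2\ge0,\qquad\omega(e-K_X)>0,
\]
and $e$ pairs non-negatively with every embedded symplectic sphere of square $-1$. We use the following standard consequence of Taubes' work \cite{t2000} and the Seiberg--Witten wall crossing formula. See \cite[\S3]{m1997}, \cite{ll2001} and \cite[\S3.1]{lw2012}.

\begin{theorem}[Taubes, Li--Liu]\label{thm:taubes}
Let $X$ be as in Setup \ref{set:main} and let $e$ be large. For a generic pair consisting of a compatible $J$ and $k(e)$ points, there is a connected embedded $J$-holomorphic curve of class $e$ and genus $g(e)$ through the points.
\end{theorem}

\begin{corollary}\label{cor:curves}
Let $e$ be large. For every compatible $J$ and every set of $k(e)$ points, there is a $J$-curve through the points with area $\omega(e)$ and genus at most $g(e)$.
\end{corollary}

\begin{proof}
Approximate $J$ and the points by generic pairs. By Gromov compactness \cite{g1985}, a subsequence of the resulting curves converges to a connected nodal curve of arithmetic genus $g(e)$ through the points. Normalize it and discard the constant components.
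\end{proof}

\subsection{The Packing Bound}
We now combine these curves with Lemma \ref{lem:dichotomy}.

\begin{proposition}[Slab Packing]\label{prop:packing}
There is a constant $C_X$ such that any family of pairwise disjoint slabs of width $T$ in $X$ has at most $C_X(1+T^{-2})$ members.
\end{proposition}

\begin{proof}
Let $e$ be a large class, and suppose that there are $k=k(e)$ disjoint slabs of width $T$. Apply Lemma \ref{lem:dichotomy} to each of them, with $A=\omega(e)$ and $T'=T/2$. This gives $k$ points, and a compatible almost complex structure on the union of the slabs. Extend it to a compatible $J$ on $X$. Let $u$ be the $J$-curve through these points from Corollary \ref{cor:curves}.

Alternative (a) holds for at most $2\omega(e)/T$ slabs. The remaining slabs give disjoint subsurfaces of genus at least two in the domain of $u$. So there are at most $g(e)/2$ of them, and
\begin{equation}\label{eq:count}
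2k(e)-g(e)\le\frac{4\,\omega(e)}{T}.
\end{equation}

Next, choose a symplectic form $\omega'$ with rational class, so close to $\omega$ that the segment between them consists of symplectic forms. Let $e_0$ be an integral class Poincar\'e dual to a positive multiple of $[\omega']$. Then $e_0^2>0$ and $\omega(e_0)>0$. The set of classes of symplectic spheres of square $-1$ is unchanged under deformation of the symplectic form \cite{m1990}, so $e_0$ is positive on all of them. Hence $me_0$ is large for all sufficiently large $m$. For $e=me_0$, the inequality \eqref{eq:count} reads
\[
\tfrac12m^2e_0^2-\tfrac32m\,K_X\cdot e_0-1\le\frac{4m\,\omega(e_0)}{T}.
\]
This fails for $m=\lceil C(1+T^{-1})\rceil$, where $C$ is a large constant depending only on $X$. The number of slabs is therefore less than $k(me_0)$, which is $O(1+T^{-2})$.
\end{proof}

\begin{definition}[Thickness]
A compact set $K\subset M$ is \emph{$T$-thick} if every neighborhood of $K$ contains a slab of width $T$.
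\end{definition}

\begin{corollary}\label{cor:thick}
Let $K\subset M$ be $T$-thick. Let $\psi_1,\dots,\psi_n$ be symplectomorphisms of $M$ such that the sets $\psi_i(K)$ are pairwise disjoint. Then $n\le C_X(1+T^{-2})$.
\end{corollary}

\begin{proof}
By compactness, some neighborhood of $K$ also has pairwise disjoint images. It contains a slab of width $T$, so Proposition \ref{prop:packing} applies.
\end{proof}

\section{Slabs From Chords}\label{sec:chords}
In this section, we find thick sets inside the set swept out by $L$. Our sign convention is $\omega(X_H,\cdot)=-dH$, and $S^1=\R/2\pi\Z$. We will use the following identity twice. For any smooth map $\nu:N\to M$, the map $\Phi(z,s)=\phi^s(\nu(z))$ satisfies
\begin{equation}\label{eq:pullback}
\Phi^*\omega=\nu^*\omega+d(H\circ\nu)\wedge ds.
\end{equation}

\begin{definition}[Simple Chord Family]\label{def:family}
A \emph{simple chord family} on $L$ consists of a bounded open interval $I$, an embedding $\lambda:S^1\times I\to L$, a number $\delta>0$ and a bounded smooth function $\tau:I\to(\delta,\infty)$. We require the following for every $E\in I$.
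\begin{itemize}
\item[(a)] $H(\lambda(\theta,E))=E$ for all $\theta$.
\item[(b)] $\phi^{\tau(E)}(\lambda(0,E))=\lambda(\pi,E)$, and this chord of the circle $\lambda(S^1\times\{E\})$ is non-degenerate.
\item[(c)] Suppose that $\phi^\ell(\lambda(\theta,E))=\lambda(\theta',E)$, where $|\ell-m\tau(E)|<\delta$ for some $m\in\{0,1,2,3\}$. Then either $\ell=0$, or $(\ell,\theta,\theta')=(\tau(E),0,\pi)$.
\end{itemize}
\end{definition}

\begin{proposition}[Thick Chains]\label{prop:chain}
Fix a simple chord family, and set $b:=4\sup\tau$. For every $0<T<\delta\,|I|$ there is a $T$-thick compact set
\[
K\subset\bigcup_{0\le t\le b}\phi^t(\lambda(S^1\times I)).
\]
\end{proposition}

\begin{proof}
Let $\Omega=I\times(0,\delta)$, with coordinates $w=(E,s)$. For $j=0,1,2,3$ we define
\[
\Psi_j:S^1\times\Omega\to M\qquad\text{by}\qquad\Psi_j(\theta,E,s)=\phi^{s+j\tau(E)}(\lambda(\theta,E)).
\]

{\bf Step 1: The Chain.} Since $L$ is Lagrangian, $X_H$ is tangent to $L$ only at critical points of $H|_L$. So (a) shows that each $\Psi_j$ is an immersion. By \eqref{eq:pullback},
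\begin{equation}\label{eq:psi}
\Psi_j^*\omega=dE\wedge d(s+j\tau(E))=dE\wedge ds.
\end{equation}
Suppose that $\Psi_i(\theta,E,s)=\Psi_j(\theta',E',s')$ with $i\ge j$. Then $E=E'$, and (c) applies with $m=i-j$ and $\ell=m\tau(E)+s-s'$. Since $\tau>\delta$, the case $\ell=0$ forces $m=0$, and the case $\ell=\tau(E)$ forces $m=1$. In both cases $s=s'$. Thus each $\Psi_j$ is injective, and the only coincidences between these maps are
\begin{equation}\label{eq:gluing}
\Psi_{j+1}(0,w)=\Psi_j(\pi,w)\qquad\text{for }w\in\Omega\text{ and }j=0,1,2.
\end{equation}
At these points, (b) says that $\partial_\theta\Psi_j$, $\partial_\theta\Psi_{j+1}$ and $X_H$ form a basis of $\ker dH$. In particular, the two hypersurfaces meet transversely.

Choose a closed rectangle $D=[E_0,E_1]\times[s_0,s_1]\subset\Omega$ of area greater than $T$. Choose a second closed rectangle $D'\subset\Omega$ with $D\subset\inter D'$, and set
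\[
K:=\bigcup_j\Psi_j(S^1\times D)\qquad\text{and}\qquad K':=\bigcup_j\Psi_j(S^1\times D').
\]
By \eqref{eq:gluing}, the coordinate $w=(E,s)$ is a well-defined map $K'\to D'$. The set $K$ lies in the required trace, since $0<s+j\tau(E)<b$.

\vspace{3pt}
{\bf Step 2: A Transversal.} Near each point of $K$, the set $K'$ is a smooth hypersurface or a union of two transverse ones. A function on $\{a_1=0\}\cup\{a_2=0\}$ that is smooth on each hyperplane has a smooth extension, namely
\[
(a_1,a_2,\cdot)\mapsto s(a_1,0,\cdot)+s(0,a_2,\cdot)-s(0,0,\cdot).
\]
Using a partition of unity, we obtain a smooth function $f$ on a neighborhood $O$ of $K$ with $f=s$ on $K'\cap O$. We have $df(X_H)=1$ along $K$, so we may shrink $O$ until $df(X_H)>0$ on $O$.

Let $Y\subset O$ be the hypersurface $\{f=s_0\}$. The kernel of $\omega|_Y$ is spanned by $X_f$, and $dH(X_f)=-df(X_H)\neq0$. Hence there is a unique vector field $Z$ on $Y$ with
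\[
\iota_Z(\omega|_Y)=0\qquad\text{and}\qquad dH(Z)=1.
\]
The surface $F:=Y\cap\{H=E_0\}$ is transverse to $Z$, so $\sigma:=\omega|_F$ is an area form. This surface contains the circles
\[
\Gamma_j:=\Psi_j(S^1\times\{(E_0,s_0)\}).
\]
We denote their union by $\Gamma$.

The annulus $\Psi_j(S^1\times[E_0,E_1]\times\{s_0\})$ lies in $Y$, and it is Lagrangian by \eqref{eq:psi}. The vector field $Z$ is $\omega$-orthogonal to this annulus, and is therefore tangent to it. So for $E\in[E_0,E_1]$, the time $E-E_0$ flow of $Z$ is defined on $\Gamma_j$ and maps it onto $\Psi_j(S^1\times\{(E,s_0)\})$. By compactness, these flows are defined on a neighborhood $F'$ of $\Gamma$ in $F$. We write them as
\[
\nu:F'\times[E_0,E_1]\to Y.
\]
The flow of $Z$ preserves $\omega|_Y$, and $Z$ lies in its kernel. Thus $\nu^*\omega=\sigma$ and $H\circ\nu=E$.

\vspace{3pt}
{\bf Step 3: The Slab.} We define
\[
\Phi:F'\times D\to M\qquad\text{by}\qquad\Phi(z,E,s)=\phi^{s-s_0}(\nu(z,E)).
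\]
By \eqref{eq:pullback} we have $\Phi^*\omega=\sigma+dE\wedge ds$, so $\Phi$ is a symplectic immersion. It maps $\Gamma\times\{w\}$ injectively into the fiber of $K'\to D'$ over $w$. Hence $\Phi$ is injective on $\Gamma\times D$, and maps this set into $K$.

An immersion that is injective on a compact set is injective on a neighborhood of that set. So if $\Sigma\subset F'$ is a sufficiently thin compact regular neighborhood of $\Gamma$, then $\Phi$ embeds $\Sigma\times D$ into any given neighborhood of $K$.

By Step 1, consecutive circles $\Gamma_j$ meet transversely in one point, and the other pairs are disjoint. Their intersection matrix in $\Sigma$ has Pfaffian
\[
(\Gamma_0\cdot\Gamma_1)(\Gamma_2\cdot\Gamma_3)=\pm1.
\]
So this matrix has rank four, and $\Sigma$ has genus at least two. Finally, the rectangle $D$ has area greater than $T$, so it contains a symplectically embedded copy of $D(T)$. This gives the required slab.
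\end{proof}

\section{Constructing Chord Families}\label{sec:families}
In this section, we produce simple chord families under the hypotheses of Theorems \ref{thm:recurrence} and \ref{thm:chords}.

\subsection{Near An Extremum}
We start with the figure eight described in the introduction.

\begin{lemma}[Figure Eight]\label{lem:extremum}
Let $x$ be a non-degenerate local minimum of $H|_L$ with $dH(x)\neq0$. There are constants $\alpha,c>0$ such that, for every sufficiently small $r>0$, there is a simple chord family with
\[
\lambda(S^1\times I)\subset U_{cr},\qquad\tau\le3r\qquad\text{and}\qquad\delta\,|I|=\alpha r^3.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: Normal Form.} We may assume that $H(x)=0$. By Darboux's theorem, there are coordinates $(t,E,q,p)$ centered at $x$ such that
\[
\omega=dE\wedge dt+dp\wedge dq\qquad\text{and}\qquad H=E.
\]
Then $X_H=\partial_t$. Since $x$ is critical for $H|_L$, the plane $T_xL$ lies in $\ker dE$ and contains $\partial_t$. After a rotation of the $(q,p)$-plane, it is spanned by $\partial_t$ and $\partial_q$. So near $x$ we have
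\[
L=\{E=\partial_tG,\ p=\partial_qG\}
\]
for a function $G(t,q)$ whose $2$-jet vanishes at $0$. By hypothesis, the quadratic part of $H|_L=\partial_tG$ is
\[
\alpha\big((t+\beta q)^2+\gamma^2q^2\big)\qquad\text{with }\alpha,\gamma>0.
\]
We now make three symplectic changes of coordinates, each of which preserves $E$. First replace $(t,p)$ by $(t+\beta q,\,p-\beta E)$. Then replace $(q,p)$ by $(\gamma q,\,p/\gamma)$. Finally replace $p$ by $p-\partial_qG(0,q)$, which subtracts $G(0,q)$ from $G$. We arrive at
\[
G(t,q)=\alpha\big(\tfrac13t^3+tq^2\big)+O(|(t,q)|^4).
\]

Introduce rescaled coordinates by
\[
(t,q,E,p)=(r\hat t,\ r\hat q,\ \alpha r^2\hat E,\ \alpha r^2\hat p).
\]
For small $r$, the chart contains the box in which all rescaled coordinates have absolute value at most $20$. In this box, $\phi^\ell$ translates $\hat t$ by $\ell/r$. The Lagrangian $L$ is the graph of the differential of
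\[
G_r(\hat t,\hat q):=\alpha^{-1}r^{-3}G(r\hat t,r\hat q).
\]
As $r\to0$, these functions converge smoothly on compact sets to $G_0=\tfrac13\hat t^{\,3}+\hat t\hat q^2$.

\vspace{3pt}
{\bf Step 2: The Model.} The graph of $dG_0$ is given by $\hat E=\hat t^{\,2}+\hat q^2$ and $\hat p=2\hat t\hat q$. Its level curves are
\[
\hat t=-\hat E^{1/2}\cos\theta,\qquad(\hat q,\hat p)=\big(\hat E^{1/2}\sin\theta,\ -\hat E\sin2\theta\big).
\]
The plane curve on the right is an immersion with exactly one double point, at $\theta\in\{0,\pi\}$. The two tangent vectors there are $(\pm\hat E^{1/2},-2\hat E)$, so the double point is transverse. Moreover $\hat t(\pi)-\hat t(0)=2\hat E^{1/2}$.

These properties are stable under $C^1$-small perturbation, uniformly for $\hat E\in[1,2]$. So for small $r$ and $\hat E\in[1,2]$, the level set of $\hat E$ in $L\cap\{\hat t^{\,2}+\hat q^2\le4\}$ is a circle. Its projection to the $(\hat q,\hat p)$-plane is an immersion with exactly one double point, which is transverse and depends smoothly on $\hat E$. We parametrize these circles by an embedding $\lambda$ in such a way that the double point occurs at $\theta\in\{0,\pi\}$, with
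\[
\hat\tau:=\hat t(\pi)-\hat t(0)\in(\tfrac32,3).
\]

{\bf Step 3: The Family.} Set $I=(\alpha r^2,2\alpha r^2)$, $\tau=r\hat\tau$ and $\delta=r$. Condition (a) of Definition \ref{def:family} holds by construction. Condition (b) is the transversality of the double point.

In condition (c) we have $-r<\ell<10r$. So the trajectory stays in the box, and $(\hat q,\hat p)$ is constant along it. Hence either $\theta=\theta'$ and $\ell=0$, or $\{\theta,\theta'\}=\{0,\pi\}$ and $\ell=\pm\tau(E)$. The negative sign is excluded since $\ell>-r$. This proves (c). Finally, the image of $\lambda$ lies over the disk $t^2+q^2\le4r^2$, and so in $U_{cr}$ for a fixed $c$.
\end{proof}

\subsection{Near A Chord}
The second construction uses only the implicit function theorem.

\begin{lemma}\label{lem:chord}
Under the hypotheses of Theorem \ref{thm:chords}, every neighborhood $U$ of $\Lambda$ in $L$ contains the image of a simple chord family.
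\end{lemma}

\begin{proof}
Let $E_*=H(\Lambda)$ and let $(y,\tau_*)$ be the given chord. Choose an embedding $\lambda:S^1\times I\to U$ that satisfies (a), with $\lambda(S^1\times\{E_*\})=\Lambda$. Consider the equation
\begin{equation}\label{eq:chord}
\phi^\ell(\lambda(\theta,E))=\lambda(\theta',E)\qquad\text{in }H^{-1}(E).
\end{equation}
By non-degeneracy, for $E$ near $E_*$ it has a unique solution $(\ell,\theta,\theta')$ near the given chord, and this solution is smooth in $E$. We call its length $\tau(E)$. The ends of the given chord are distinct, since otherwise $(y,2\tau_*)$ would be a chord. So we may reparametrize the circles to have $\theta=0$ and $\theta'=\pi$. Condition (b) then holds after shrinking $I$.

Suppose that (c) fails however small we take $I$ and $\delta$. Then there are an $m\in\{0,1,2,3\}$ and solutions $(\ell_n,\theta_n,\theta_n',E_n)$ of \eqref{eq:chord} that violate the conclusion of (c), with $E_n\to E_*$ and $\ell_n\to m\tau_*$. We may assume that $\theta_n$ and $\theta_n'$ converge.

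If $m\ge1$, the limit is a chord of $\Lambda$ of length $m\tau_*$, so it is the given chord. This contradicts the local uniqueness above. If $m=0$, then $\theta_n$ and $\theta_n'$ have the same limit. This contradicts the local injectivity of the immersion $(\theta,E,\ell)\mapsto\phi^\ell(\lambda(\theta,E))$.
\end{proof}

\section{Recurrence}\label{sec:recurrence}
We can now prove the results stated in the introduction. The remaining ingredient is a pigeonhole argument.

\begin{lemma}[Thickness Implies Recurrence]\label{lem:pigeonhole}
Suppose that $\bigcup_{0\le t\le b}\phi^t(U)$ contains a $T$-thick set $K$. Set $n:=\lfloor C_X(1+T^{-2})\rfloor$. Then
\begin{itemize}
\item[(a)] $\Ret(U)$ has bounded gaps.
\item[(b)] $\Ret(U)$ meets $[h,(2n+1)h]$ for every $h\ge b$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\phi^t(K)$ meets $\phi^{t'}(K)$, then $t-t'$ lies within distance $b$ of a point of $\Ret(U)$. By Corollary \ref{cor:thick}, at most $n$ of the sets $\phi^t(K)$ can be pairwise disjoint.

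For (a), choose a maximal pairwise disjoint family $\phi^{t_1}(K),\dots,\phi^{t_m}(K)$. For any $t$, the set $\phi^t(K)$ meets some member of this family. So $t$ lies within distance $b+\max_i|t_i|$ of a point of $\Ret(U)$.

For (b), two of the sets $\phi^{2jh}(K)$ with $0\le j\le n$ must meet. So $\Ret(U)$ meets the interval $[2h-b,2nh+b]$, which is contained in $[h,(2n+1)h]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:recurrence} and \ref{thm:return_time}]
If $dH(x)=0$, then $x$ is a fixed point and $\Ret(U)=\R$. So assume that $dH(x)\neq0$. The set $\Ret(U)$ is symmetric about $0$, and is therefore unchanged when $H$ is replaced by $-H$. Thus we may assume that $x$ is a minimum.

By Lemma \ref{lem:extremum} and Proposition \ref{prop:chain}, for every small $r$ there is a compact set
\begin{equation}\label{eq:Kr}
K_r\subset\bigcup_{0\le t\le12r}\phi^t(U_{cr})\qquad\text{that is $\tfrac12\alpha r^3$-thick.}
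\end{equation}
Theorem \ref{thm:recurrence} follows from Lemma \ref{lem:pigeonhole}(a). Theorem \ref{thm:return_time} follows from Lemma \ref{lem:pigeonhole}(b) after replacing $r$ by $r/c$, since $b=12r$ and $n=O(r^{-6})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:magnetic}]
The equation of motion is the Hamiltonian system of
\[
H(q,p)=\tfrac12|p-a(q)|^2+V(q)\qquad\text{on }T^*\R^2=\R^4,
\]
where $a$ is a vector potential for the magnetic field and $\dot q=p-a(q)$. The set $M=\{H<V(q_0)+1\}$ is open, bounded and invariant. Let $L=T^*_{q_0}\R^2\cap M$. Then $H|_L$ has a non-degenerate minimum at $p=a(q_0)$. Apply Theorem \ref{thm:recurrence} to $U=L\cap\{|p-a(q_0)|<\epsilon\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chords}]
Combine Lemma \ref{lem:chord}, Proposition \ref{prop:chain} and Lemma \ref{lem:pigeonhole}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
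Choose $r$ small, with $12r\le\epsilon$ and $U_{cr}\subset U$. If $x$ is a minimum, then $P$ contains the thick set $K_r$ of \eqref{eq:Kr}. If $x$ is a maximum, we construct $K_r$ for $-H$, and then $P$ contains the thick set $\phi^{12r}(K_r)$. In both cases Corollary \ref{cor:thick} applies.
\end{proof}

\end{document}
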